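# Comparison and flux limiters on junctions when the diffusion does not vanish at the junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert and Monneau proved a comparison principle for first-order quasi-convex Hamilton–Jacobi equations on a junction, and reduced general junction conditions to flux-limited ones. We prove comparison for fully nonlinear, degenerate **second-order** equations on junctions of any dimension, with any number of branches and no convexity assumption. The diffusion need not vanish at the junction, and first-order, elliptic and degenerate branches may meet there. In particular, we obtain comparison for the time-dependent Kirchhoff problem left open by Barles, Ley and Topp. We also extend the reduction to flux-limited conditions. The flux limiter becomes a second-order operator along the junction.

## 1. Previous results and what is new

**First-order equations.** Imbert and Monneau [IM, Theorems 1.1 and 1.5] treat coercive quasi-convex Hamiltonians; see [IM2] for higher dimensions. Lions and Souganidis [LS] removed convexity for Kirchhoff conditions. Their method was developed by Barles and Chasseigne [BC] and by Forcadel, Imbert and Monneau [FIM]. Non-convex junction conditions were classified by Guerand [G] for one branch and by Forcadel and Monneau [FM] for several.

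**Second-order equations.** The closest comparison results known to me cover four situations.

1. The second-order terms vanish at the junction: [LS], and Imbert and Nguyen [IN].
2. Two uniformly elliptic or parabolic equations meet at a flat interface [SS, JS, E]. Chang-Lara [C] treats a particular coupling of a first-order and a second-order equation.
3. There is one branch. Barles and Chasseigne [BC2] allow Ventcell conditions, for equations that are first order and normally coercive, or strictly elliptic in the normal direction.
4. The problem is stationary and one-dimensional: Barles, Ley and Topp [BLT], who allow degenerate and nondegenerate edges to meet, and Ohavi [O].

For classical solutions of uniformly parabolic equations on networks, see the references in [BLT]. That paper states that the parabolic version of its degenerate problem "requires new ideas", because the junction is then a line rather than a point.

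**New results.** Theorems 1 and 2 give comparison and well-posedness outside these four situations. Corollary 3 gives comparison for the parabolic problem of [BLT], with junction conditions depending on the slopes. Theorem 4 extends the flux-limiter reduction of [IM, IN] to diffusions that act at the junction. Section 7 states the limits of these results.

**Method.** On each branch separately, we double variables as for a Neumann problem. The difficulty is that the contact points depend on the branch. We use the estimate behind Jensen's lemma to find one point that works for all branches. Lebesgue's density theorem then lets us glue second-order test functions there. Tangential regularization is used as in [LS], and the critical slopes of Section 6 come from [IM].

## 2. Statements

Let $J$ consist of half-lines $J_1,\dots,J_N$ glued at $0$, with geodesic distance $|x-y|$. We work on $\mathbb R^d\times J$, $d\ge1$. Its *pages* are the half-spaces $\mathbb R^d\times J_i$, and its *spine* is $\mathbb R^d\times\{0\}$. Time, when present, is a coordinate of $\mathbb R^d$. For $z=(\xi,x)$ and $z'=(\zeta,y)$, put $|z-z'|=|\xi-\zeta|+|x-y|$. Vectors $\mathbf p\in\mathbb R^N$ carry the maximum norm, and $\mathbf 1=(1,\dots,1)$.

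A *test function* is continuous, and $C^2$ on each closed page, near the point considered. Write $\partial_i$ for the derivative along $J_i$, directed away from $0$. On page $i$ and on the spine, respectively, set
$$E_i[\varphi]=E_i(z,D_\xi\varphi,\partial_i\varphi,D^2\varphi),\qquad K[\varphi]=K\big(\xi,D_\xi\varphi,D_\xi^2\varphi,(\partial_j\varphi)_{j}\big).$$

We use the relaxed solutions of [IM, LS]. An upper semicontinuous function is a *subsolution* of $(E,K)$ if every test function touching it from above satisfies
$$E_i[\varphi]\le0\ \text{ inside page }i,\qquad \min\{K[\varphi],E_1[\varphi],\dots,E_N[\varphi]\}\le0\ \text{ on the spine.}$$
Lower semicontinuous *supersolutions* are defined with touching from below, $\max$, and $\ge0$.

The following assumptions are required at points of an open set $\Omega\subset\mathbb R^d\times J$. A *modulus* is a continuous nondecreasing function on $[0,\infty)$ vanishing at $0$.

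**(A1) Monotonicity.** The functions $E_i(z,q,p,Z)$ and $K(\xi,q,X,\mathbf p)$ are defined and continuous everywhere. They are nonincreasing in $Z$ and in $X$, and $K$ is nonincreasing in each $p_j$.

**(A2) Normal nondegeneracy.** There are $\Lambda\ge1$ and a nondecreasing function $L(R)\ge R$ such that, for $R\ge1$ and $|q|\le R$:

- (a) $E_i\big(z,q,p,\operatorname{diag}(R^2I,-\Lambda p^2)\big)>0$ if $|p|\ge L(R)$;
- (b) $K(\xi,q,R^2I,\mathbf p)>0$ if $\max_jp_j\le R$ and $\min_jp_j\le-L(R)$.

Condition (a) can come from coercivity in $p$ or from ellipticity in the normal direction. Condition (b) is a form of the semi-coercivity in [IM]. Set $\tau=1$ if $L(R)=O(R)$, and $\tau=0$ otherwise.

**(A3) Structure.** There are moduli $\omega$ and $\omega_R$, $R\ge1$, such that
$$\begin{aligned}E_i(\zeta,y,q',p',Z')-E_i(\xi,x,q,p,Z)\le{}&\omega\big(\lambda|\xi-\zeta|^2+|\xi-\zeta|(1+|q|+\tau|p|)\big)\\&+\omega_R\big(\kappa|x-y|^2+|x-y|+|q-q'|+|p-p'|+\nu\big)\end{aligned}$$
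whenever $\lambda,\kappa,\nu\ge0$, the numbers $\lambda,|q|,|q'|,|p|,|p'|$ are at most $R$, and
$$Z(h,s)\cdot(h,s)-Z'(k,r)\cdot(k,r)\le\lambda|h-k|^2+\kappa(s-r)^2+\nu(|h|^2+|k|^2+s^2+r^2)\tag{2.1}$$
for all $h,k\in\mathbb R^d$ and $s,r\in\mathbb R$.

The same bound holds for $K(\zeta,q',Y,\mathbf p')-K(\xi,q,X,\mathbf p)$ when also $|X|,|Y|\le R$. There $x=y=s=r=0$, and $X,Y,\mathbf p,\mathbf p'$ replace $Z,Z',p,p'$.

**Theorem 1 (comparison).** *Assume (A1)–(A3). Let $u,-v:\overline\Omega\to[-\infty,\infty)$ be upper semicontinuous, with*
$$u(z)-v(z')\le C_0(1+|z-z'|).\tag{2.2}$$
*In $\Omega$, let $v$ be a supersolution of $(E,K)$ and $u$ a subsolution of $(E+\theta,K+\theta')$, where $\theta>0$ and either*

- *(i) $\theta'=\theta$; or*
- *(ii) $\theta'=0$, $K$ is independent of $\xi$, and $s\mapsto K(q,X,\mathbf p+s\mathbf 1)$ is strictly decreasing.*

*Then*
$$\sup_\Omega(u-v)\le B:=\lim_{\rho\downarrow0}\ \sup\{u(z)-v(z'):|z-z'|\le\rho,\ z\in\partial\Omega\text{ or }z'\in\partial\Omega\}.$$

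For bounded $\Omega$, semicontinuity gives $B=\max_{\partial\Omega}(u-v)$.

### The Cauchy problem

Write $\xi=(t,x')\in\mathbb R\times\mathbb R^n$, with $n\ge0$, and $q=(q_0,\bar q)$. Take $\Omega=(0,T)\times\mathbb R^n\times J$. Assume the following, for some $\gamma>0$.

**(P1)** The functions $E_i$ and $K$ do not depend on second derivatives involving $t$. They are bounded when the derivative variables are bounded. The functions $E_i-\gamma q_0$ and $K$ are nondecreasing in $q_0$.

**(P2)** The junction condition is of one of two types.

- *Dynamic:* $K-\gamma q_0$ is nondecreasing in $q_0$.
- *Kirchhoff:* $K(\xi,q,X,\mathbf p-s\mathbf 1)\ge K(\xi,q,X,\mathbf p)+\gamma s$ for $s\ge0$. In addition, either $K$ is independent of $\xi$, or all $E_i$ are uniformly Lipschitz in $(p,Z)$.

**Theorem 2 (well-posedness).** *Assume (A1)–(A3), (P1) and (P2), and let $u_0$ be uniformly continuous. Let $u$ be a subsolution and $v$ a supersolution, semicontinuous up to $t=0$, with*
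$$u,\,-v\le C(1+|x'|+x),\qquad u(0,\cdot)\le u_0\le v(0,\cdot).$$
*Then $u\le v$. There is a unique continuous solution with initial datum $u_0$ whose difference from $u_0$ is bounded.*

The next two classes satisfy these hypotheses, as checked in Section 5. In them, $D$ and $D^2$ are spatial derivatives.

**Example A (arbitrary degeneracy).** On page $i$, take
$$u_t+F_i(D^2u)+H_i(Du)=0.$$
Here $F_i$ is any nonincreasing Lipschitz function. The function $H_i$ is continuous, and $H_i(\bar q,p)\to\infty$ as $|p|\to\infty$, locally uniformly in $\bar q$. On the spine, take either $K=\beta-\sum_j\gamma_jp_j$ with constants $\beta\in\mathbb R$ and $\gamma_j>0$, or
$$u_t+F_0\big(D_{x'}u,D^2_{x'}u,(\partial_ju)_j\big)=0.$$
The function $F_0$ is continuous and nonincreasing in the matrix and in each slope. It tends to $+\infty$ when one slope tends to $-\infty$, locally uniformly in the other variables.

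The case $n=0$, with $F_i=0$ on each page, quasi-convex $H_i$, and $F_0$ a flux-limited junction function, is [IM, Theorem 1.5].

**Example B (variable coefficients, mixed orders).** On each page, take an Isaacs equation
$$u_t+\sup_a\inf_b\big\{-\operatorname{tr}\big(\sigma^{ab}(\sigma^{ab})^{T}D^2u\big)+H^{ab}(z,Du)\big\}=0.$$
Uniformly in $a,b$, the matrices $\sigma^{ab}(z)$ are bounded and Lipschitz, and
$$|H(z,0)|\le C,\qquad |H(z,P)-H(z',P')|\le C\big(|z-z'|(1+|P|)+|P-P'|\big).\tag{2.3}$$
For some $c_0>0$, each page is of one of two kinds:

- the normal row of every $\sigma^{ab}$ has length at least $c_0$;
- $\sigma^{ab}\equiv0$, and $\sup_a\inf_bH^{ab}\ge c_0|p|-C(1+|\bar q|)$.

Take $K=H_0(\xi,\bar q)-\sum_j\gamma_j(\xi)p_j$, where $H_0$ satisfies (2.3) and the $\gamma_j\ge c_0$ are bounded and Lipschitz.

**Corollary 3 (networks).** *On each edge $e$ of a finite compact metric graph $\mathcal N$, consider*
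$$u_t-\sigma_e(x)^2u_{xx}+H_e(x,u_x)=0.$$
*Assume that $\sigma_e$ is Lipschitz and $H_e$ satisfies (2.3). If $\sigma_e$ vanishes at an endpoint, assume that $H_e$ is coercive, uniformly in $x$.*

*At each vertex outside a set $\mathcal V_0$, impose a relaxed condition $K(\mathbf p)=0$. Assume that $K$ is continuous, is strictly decreasing in each slope, and tends to $+\infty$ when one slope tends to $-\infty$.*

*Let $u$ be a subsolution and $v$ a supersolution, semicontinuous on $[0,T]\times\mathcal N$. If $u\le v$ at $t=0$ and on $[0,T]\times\mathcal V_0$, then $u\le v$ for $t<T$.*

### Second-order flux limiters

Suppose the pages split into two classes, either of which may be empty.

- For $j\in I_1$, we have $E_j(\xi,0,q,p,\operatorname{diag}(X,m))\to\mp\infty$ as $m\to\pm\infty$.
- For $i\in I_0$, we have $E_i(\xi,0,q,p,Z)=G_i(\xi,q,X,p)$, where $X$ is the tangential block of $Z$. The function $G_i$ is quasi-convex in $p$, and coercive in $p$ locally uniformly in the other variables. Moreover, locally uniformly in $(\xi,q,X,p)$,
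$$E_i(\xi,x,q,p,\operatorname{diag}(X,m))\to G_i(\xi,q,X,p)\quad\text{as }x(1+|m|)\to0.\tag{2.4}$$

Suppressing $(\xi,q,X)$, define $G_i^-(p)=\min_{p'\le p}G_i(p')$ and
$$A=\min_{(p_i)_{i\in I_0}}\max\Big\{K(\mathbf p),\max_{i\in I_0}G_i(p_i)\Big\},\qquad K_A=\max\Big\{A,\max_{i\in I_0}G_i^-(p_i)\Big\}.$$
The limiter $A$ depends on $(\xi,q,X)$ and on the slopes $p_j$ with $j\in I_1$.

**Theorem 4 (reduction).** *Assume this splitting, (A1) and (A2)(b). Let $u$ be a real-valued upper semicontinuous function which is a subsolution off the spine. Then $u$ is a subsolution of $(E,K)$ if and only if $K_A[\varphi]\le0$ whenever $\varphi$ touches $u$ from above on the spine. The corresponding statement holds for supersolutions.*

For example, take $u_t-\kappa_i\Delta_{x'}u+|u_x+1|=0$ with $\kappa_i\ge0$, and $K=-\sum_ip_i$. This problem is well posed by Example A. Put $s_i=u_t-\kappa_i\Delta_{x'}u$. Then $A$ has the sign of $\max\{1+\frac1N\sum_is_i,\ \max_is_i\}$. With $\bar\kappa=\frac1N\sum_i\kappa_i$, the effective condition is therefore
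$$\max\Big\{u_t-\bar\kappa\Delta_{x'}u+1,\ \max_i\big[u_t-\kappa_i\Delta_{x'}u+(-1-\partial_iu)^+\big]\Big\}=0.$$
A first-order Kirchhoff law thus produces a heat operator along the spine.

## 3. Tools

We call $f$ *$\ell$-semiconvex* if $f+\frac\ell2|\cdot|^2$ is convex. Such a function is differentiable wherever a smooth function touches it from above. We use two classical theorems.

- **Alexandrov's theorem** [CIL, Theorem A.2]. A finite semiconvex function has a second-order Taylor expansion almost everywhere.
- **The theorem on sums** [CIL, Theorem 3.2]. Let $f_1$ and $-f_2$ be upper semicontinuous on Euclidean open sets, and let $\Xi\in C^2$. Suppose $f_1(y_1)-f_2(y_2)-\Xi(y_1,y_2)$ has a finite local maximum. For every $\delta>0$ there are, at that point, $(D_1\Xi,Z)\in\bar J^{2,+}f_1$ and $(-D_2\Xi,Z')\in\bar J^{2,-}f_2$ with $\operatorname{diag}(Z,-Z')\le D^2\Xi+\delta I$.

In the second theorem, infinite values away from the maximum can be removed by local truncation.

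The first lemma says that, almost everywhere, a normal slope attained with some tangential Hessian is nearly attained with the best one.

**Lemma 5.** *Let $U:\mathbb R^d\times[0,\infty)\to[-\infty,\infty)$, with $U(\cdot,0)$ finite and semiconvex. There is a Borel function $a:\mathbb R^d\to[-\infty,\infty]$ such that:*

1. *If $\varphi\in C^2$ touches $U$ from above at $(\xi,0)$, then $a(\xi)\le\partial_x\varphi(\xi,0)$.*
2. *For almost every $\xi$, every real $p>a(\xi)$ and every $\delta>0$,*
$$U(\xi+h,x)\le U(\xi+h,0)+\delta|h|^2+px\quad\text{for all small }|h|\text{ and }x\ge0.$$

*Proof.* For $p\in\mathbb Q$ and integers $k\ge1$, let $T_{p,k}$ be the set of $\xi$ such that
$$U(\xi',x)\le U(\xi',0)+k|\xi'-\xi|^2+px\quad\text{whenever }|\xi'-\xi|<1/k,\ 0\le x<1/k.$$
Each pair $(\xi',x)$ imposes a closed condition on $\xi$, so $T_{p,k}$ is closed. Hence $a(\xi)=\inf\{p\in\mathbb Q:\xi\in\bigcup_kT_{p,k}\}$ is Borel.

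In case 1, semiconvexity gives $U(\xi+h,0)\ge U(\xi,0)+D_\xi\varphi(\xi,0)\cdot h-C|h|^2$. Combining this with Taylor's formula for $\varphi$, we get $\xi\in T_{p,k}$ for each rational $p>\partial_x\varphi(\xi,0)$ and large $k$.

By Lebesgue's theorem, almost every $\xi$ is a density point of every $T_{p,k}$ containing it. For such a $\xi$ and $p>a(\xi)$, choose $p'<p$ and $k$ with $\xi\in T_{p',k}$. Density implies $\operatorname{dist}(\xi+h,T_{p',k})=o(|h|)$. Apply the defining inequality at a point of $T_{p',k}$ nearest to $\xi+h$. It gives $U(\xi+h,x)\le U(\xi+h,0)+o(|h|^2)+p'x$. ∎

The second lemma is the estimate behind Jensen's lemma; compare [CIL, Lemma A.3].

**Lemma 6.** *Let $f:\mathbb R^m\to\mathbb R$ be $\ell$-semiconvex, $\ell>0$, and let $O\subset\mathbb R^m$ be measurable. The set of $c$ for which $f(w)-c\cdot w$ has a global maximizer in $O$ has outer measure at most $(2\ell)^m|O|$.*

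*Proof.* Let $w_1,w_2$ be maximizers for $c_1,c_2$. For every $w$,
$$f(w_1)+c_1\cdot(w-w_1)-\tfrac\ell2|w-w_1|^2\le f(w)\le f(w_1)+c_1\cdot(w_2-w_1)+c_2\cdot(w-w_2).$$
Taking $w=w_1+(c_1-c_2)/\ell$ gives $|c_1-c_2|\le2\ell|w_1-w_2|$. The set in question is therefore a $2\ell$-Lipschitz image of a subset of $O$. ∎

## 4. Proof of Theorem 1

Suppose that $B<M_0<\sup_\Omega(u-v)$ for some real $M_0$. Set $u=-\infty$ and $v=+\infty$ outside $\overline\Omega$. For some $\rho>0$,
$$u(z)-v(z')\ge M_0,\quad|z-z'|\le\rho\quad\Longrightarrow\quad z,z'\in\Omega.\tag{4.1}$$

### Step 0. Tangential regularization

For $\lambda\ge1$, define
$$U(\xi,x)=\sup_{\xi^*}\big\{u(\xi^*,x)-\tfrac\lambda2|\xi^*-\xi|^2\big\},\qquad V(\zeta,y)=\inf_{\zeta^*}\big\{v(\zeta^*,y)+\tfrac\lambda2|\zeta^*-\zeta|^2\big\}.$$
By (2.2), the extrema are attained, and $U$ and $-V$ are upper semicontinuous. On each slice $\mathbb R^d\times\{x\}$, each of them is either identically $-\infty$, or finite and $\lambda$-semiconvex.

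Suppose a test function with tangential gradient $q$ touches $U$ from above at $(\xi,x)$. Differentiating in $\xi$ shows that the optimizer is $\xi+q/\lambda$. A translate of the test function then touches $u$ from above at $(\xi+q/\lambda,x)$. So $U$ satisfies the subsolution inequalities with coefficients evaluated at that point, provided it lies in $\Omega$. Off the spine, this extends by continuity to closed jets. The same holds for $V$, with the point $(\zeta-q/\lambda,y)$.

Let $0<\mu\le\eta\le1$, and let $c\in\mathbb R^{2d}$ with $|c|<\mu/2$. Put $g(y)=y+2e^{-y}$, so that $g'(0)=-1$, $|g'|\le1$ and $0<g''\le2$. For $w=(\xi,\zeta)$, define
$$\Psi_c(w)=\tfrac\lambda2|\xi-\zeta|^2+\mu\sqrt{1+|w|^2}+c\cdot w,$$
$$\Phi_c(w,x,y)=U(\xi,x)-V(\zeta,y)-\Psi_c(w)-\eta g(y).$$
The following continuous functions of $w$ are used throughout:
$$q=D_\xi\Psi_c,\qquad q'=-D_\zeta\Psi_c,\qquad\hat\xi=\xi+q/\lambda,\qquad\hat\zeta=\zeta-q'/\lambda.$$
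Note that $|q-q'|\le3\mu$.

Let $\xi^*,\zeta^*$ be optimizers for $U(\xi,x)$ and $V(\zeta,y)$. Put
$$Q=|\xi^*-\xi|^2+|\xi-\zeta|^2+|\zeta-\zeta^*|^2\ge\tfrac13|\xi^*-\zeta^*|^2.$$
For $|x-y|\le1$, (2.2) gives
$$\Phi_c(w,x,y)\le C_1-\tfrac\lambda4Q-\tfrac\mu2|w|-\eta g(y),\tag{4.2}$$
where $C_1$ depends only on $C_0$. This bound makes all the maxima below attained.

Suppose that $|x-y|\le1$ and that $w$ maximizes $\Phi_c(\cdot,x,y)$, with value at least $M_0$. Then $\xi^*=\hat\xi$, $\zeta^*=\hat\zeta$, and $\lambda Q\le4(C_1-M_0)$. Hence there is $R=C_2\sqrt\lambda$, with $C_2\ge2$ depending only on $C_0$ and $M_0$, such that for all large $\lambda$:
$$|q|,|q'|\le R,\qquad\text{and}\qquad(\hat\xi,x),(\hat\zeta,y)\in\Omega\ \text{ if }|x-y|\le1/R.\tag{4.3}$$
The second assertion uses (4.1). Also $D_\xi^2\Psi_c\le(\lambda+1)I\le R^2I$.

Set
$$m_c=\max_{w,x}\Phi_c(w,x,x),\qquad M_\lambda=\sup_{\xi,\zeta,x}\big\{u(\xi,x)-v(\zeta,x)-\tfrac\lambda6|\xi-\zeta|^2\big\}.$$
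As $\lambda\to\infty$, $M_\lambda$ decreases to a finite limit greater than $M_0$. It also equals the supremum of $U(\xi,x)-V(\zeta,x)-\frac\lambda2|\xi-\zeta|^2$. We always take $\eta$ so small, depending on $\lambda$, that
$$m_c>\max\{M_0,M_\lambda-1/\lambda\}\quad\text{for all admissible }\mu,c.$$
At a maximizer defining $m_c$, we have $m_c\le M_{\lambda/2}-\frac\lambda{12}|\hat\xi-\hat\zeta|^2$. Therefore
$$\lambda|\hat\xi-\hat\zeta|^2\le\delta_\lambda^2:=12(M_{\lambda/2}-M_\lambda+1/\lambda),\qquad\delta_\lambda\to0.\tag{4.4}$$

### Step 1. A one-sided Lipschitz estimate

Put $D=e^{\Lambda(C_1-M_0)}$, $S_1=\Lambda DL(R)$ and $S=\Lambda DL(S_1)$. We claim that
$$\Phi_c(w,x,y)\le m_c+S|x-y|\quad\text{for }x,y\in J,\ |x-y|\le1.\tag{4.5}$$

Fix $y$. Let $\ell$ be the continuous piecewise affine function on $J$ which vanishes at $y$ and increases away from $y$, at rate $S$ between $y$ and $0$ and at rate $S_1$ elsewhere. Set $\psi=\Lambda^{-1}\log(1+\ell)$. Then $\psi(x)\le S|x-y|$, and $\psi''=-\Lambda(\psi')^2$ on each piece.

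If (4.5) fails for this $y$, then $\Phi_c(w,x,y)-\psi(x)$ has a maximum greater than $m_c$ over $w\in\mathbb R^{2d}$ and $|x-y|\le1$. At a maximizer, $x\ne y$. By (4.2), $1+\ell(x)\le D$ there, so $|x-y|\le D/S_1\le1/R$.

Thus (4.3) applies, and $\Psi_c(\cdot,\zeta)+\psi$ is a test function touching $U$ from above at $(\xi,x)$. Its normal slopes satisfy
$$\psi'\le-L(S_1)\ \text{ between $0$ and $y$},\qquad L(R)\le\psi'\le S_1\ \text{ on the other pieces}.$$
By (A1) and (A2)(a), $E_i>0$ for every page containing the point. If $x=0$, then also $K>0$, by (A2)(b) with $S_1$ in place of $R$. This contradicts the subsolution property and proves (4.5).

**Choice of parameters.** Put $S'=L(S)+1$. If $\tau=1$, then $S'=O(\sqrt\lambda)$. We can therefore fix $\lambda$ so large that
$$\omega\big(\delta_\lambda^2+\delta_\lambda\lambda^{-1/2}(1+R+5\tau S')\big)<\theta/2.\tag{4.6}$$
With $R_1=R^2+5S'+2$, we then fix $\eta$ so small that also
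$$\omega_{R_1}(10\eta)<\theta/2.\tag{4.7}$$
The parameter $\mu\in(0,\eta]$ remains arbitrary.

### Step 2. Doubling on one page

Fix $c$, a maximizer $(\bar w,\bar x)$ defining $m_c$, a branch $J_i$ containing $\bar x$, and a number $p_0$ with $|p_0|\le S'$. For $\varepsilon>0$, maximize
$$\Theta_{c,\varepsilon}=\Phi_c(w,x,y)-p_0(x-y)-\frac{(x-y)^2}{2\varepsilon}-(y-\bar x)^4$$
over $w\in\mathbb R^{2d}$ and $x,y\in J_i$ with $|x-y|\le1$. The maximum is at least $m_c$. By (4.5), every maximizer satisfies
$$\frac{(x-y)^2}{2\varepsilon}+(y-\bar x)^4\le2S'|x-y|.$$
Hence $|x-y|\le4S'\varepsilon$, and $x,y\to\bar x$ as $\varepsilon\to0$. By (4.2) and semicontinuity, the maximizers stay bounded, and each of their limit points is a maximizer defining $m_c$. For small $\varepsilon$ they satisfy (4.3).

Write $\Theta_{c,\varepsilon}=U-V-\Xi$, and put
$$p=\partial_x\Xi=p_0+\frac{x-y}\varepsilon,\qquad p'=-\partial_y\Xi=p-\eta g'(y)-4(y-\bar x)^3.$$
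Then $|p|\le5S'$ and $|p-p'|\le\eta+o(1)$. For small $\varepsilon$, the quadratic form $D^2\Xi$ is bounded by the right side of (2.1) with $\kappa=1/\varepsilon$ and $\nu=3\eta$.

Combining (A3) with (4.4), (4.6) and (4.7) gives the following, at every maximizer and for all small $\varepsilon$.

> **(∗)** If $Z,Z'$ satisfy (2.1) with $\kappa=2/\varepsilon$ and $\nu=5\eta$, then $E_i(\hat\xi,x,q,p,Z)>-\theta$ or $E_i(\hat\zeta,y,q',p',Z')<0$.

If $x>0$ and $y>0$, the theorem on sums with $\delta=\eta$ gives closed jets of $U$ and $V$ that contradict (∗). So $xy=0$, and therefore $\bar x=0$.

Thus every maximizer defining $m_c$ lies on the spine. In particular, $U(\cdot,0)$ and $V(\cdot,0)$ are finite. From now on $\bar x=0$, and the construction applies to every page.

### Step 3. Slopes that force the junction condition

On page $i$, let $a_i$ be the function given by Lemma 5 for $U$, and let $-b_i$ be the one given for $-V$.

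Call $\xi$ *regular* if $U(\cdot,0)$ has a second-order expansion there and Lemma 5(2) holds there on every page. Define regular points $\zeta$ for $V$ in the same way. Almost every $w=(\xi,\zeta)$ has both components regular; call such a $w$ regular. Write
$$q_U=D_\xi U(\xi,0),\quad X=D^2_\xi U(\xi,0),\qquad q_V=D_\zeta V(\zeta,0),\quad Y=D_\zeta^2V(\zeta,0).$$
Define the sets of real numbers
$$P_i^+(\xi)=\big\{p\ge a_i(\xi):\ E_i(\xi+q_U/\lambda,0,q_U,p,\operatorname{diag}(X,m))>-\theta\text{ for some }m\in\mathbb R\big\},$$
$$P_i^-(\zeta)=\big\{p\le b_i(\zeta):\ E_i(\zeta-q_V/\lambda,0,q_V,p,\operatorname{diag}(Y,m))<0\text{ for some }m\in\mathbb R\big\}.$$
Put $\alpha_i=\inf P_i^+$ and $\beta_i=\sup P_i^-$, with values in $[-\infty,\infty]$. Restricting to rational $p,m$ does not change these values, so $\alpha_i$ and $\beta_i$ are measurable.

Provided the points where $K$ is evaluated lie in $\Omega$, we claim that
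$$\begin{aligned}K(\xi+q_U/\lambda,q_U,X,\mathbf p)&\le-\theta'&&\text{for }\mathbf p\in\textstyle\prod_iP_i^+(\xi),\\ K(\zeta-q_V/\lambda,q_V,Y,\mathbf p)&\ge0&&\text{for }\mathbf p\in\textstyle\prod_iP_i^-(\zeta).\end{aligned}\tag{4.8}$$
For the first line, choose $m_i$ as in the definition of $P_i^+$. For $\delta>0$, consider the function whose value at $(\xi+h,x)$ on page $i$ is
$$U(\xi,0)+q_U\cdot h+\tfrac12(X+\delta I)h\cdot h+(p_i+\delta)x+\tfrac12m_ix^2.$$
It has the same trace from every page. By Lemma 5(2) and the expansion of $U(\cdot,0)$, it touches $U$ from above at $(\xi,0)$. For small $\delta$, all the corresponding values $E_i+\theta$ are positive. The subsolution inequality must therefore be the one for $K+\theta'$. Let $\delta\to0$. The second line is symmetric.

### Step 4. A dichotomy on each page

We claim that, for small $\varepsilon$, every maximizer of $\Theta_{c,\varepsilon}$ with regular $w$ satisfies
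$$\alpha_i(\xi)\le p_0\qquad\text{or}\qquad\beta_i(\zeta)\ge p_0+\eta.\tag{4.9}$$

Lemma 5(1) gives two facts:

- if $x=0$, then $q_U=q$ and $a_i(\xi)\le p\le p_0$;
- if $y=0$, then $q_V=q'$ and $b_i(\zeta)\ge p'=p+\eta\ge p_0+\eta$.

Since $xy=0$, there are three cases.

*Case $x=y=0$.* The second-order condition for the maximum in $w$ gives
$$Xh\cdot h-Yk\cdot k\le\lambda|h-k|^2+\mu(|h|^2+|k|^2).\tag{4.10}$$
Apply (∗) to $\operatorname{diag}(X,0)$ and $\operatorname{diag}(Y,0)$. It gives $p\in P_i^+(\xi)$ or $p'\in P_i^-(\zeta)$.

*Case $x=0<y$.* Freeze $x=0$. Near $\xi$, replace $U(\cdot,0)$ by the quadratic with the same value and gradient and with Hessian $X-\eta I$. This quadratic lies below $U(\cdot,0)$, so the local maximum persists.

Apply the theorem on sums, with $\delta=\eta$, to this quadratic and to $V$. Every matrix in a closed superjet of the quadratic is at least $X-\eta I$. We obtain $((q',p'),Z')\in\bar J^{2,-}V(\zeta,y)$ with
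$$Xh\cdot h-Z'(k,r)\cdot(k,r)\le\lambda|h-k|^2+r^2/\varepsilon+5\eta(|h|^2+|k|^2+r^2).$$
Since $r^2-2s^2\le2(s-r)^2$, the matrices $Z=\operatorname{diag}(X,-2/\varepsilon)$ and $Z'$ satisfy the hypothesis of (∗). The supersolution inequality excludes its second alternative. Hence $p\in P_i^+(\xi)$.

*Case $y=0<x$.* Freeze $y=0$ and replace $V(\cdot,0)$ by its upper quadratic with Hessian $Y+\eta I$. The same argument, with $Z'=\operatorname{diag}(Y,2/\varepsilon)$, gives $p'\in P_i^-(\zeta)$.

This proves (4.9).

### Step 5. One point for all pages

The function $c\mapsto m_c$ is convex, and $-w$ is a subgradient at $c$ for every maximizer $(w,0)$. So for almost every $c$ the maximizer is unique; call it $(w_c,0)$. For these $c$, Step 2 shows that the $w$-components of the maximizers of $\Theta_{c,\varepsilon}$ converge to $w_c$. Lemma 6, applied to the $4\lambda$-semiconvex function $\Phi_0(\cdot,0,0)$, shows that $w_c$ is regular for almost every $c$.

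We cannot simply pass to the limit in (4.9), because $\alpha_i$ and $\beta_i$ are only measurable. Instead, fix $i$ and $p_0$, and set
$$\mathcal A=\{w\text{ regular}:\ \alpha_i(\xi)>p_0,\ \beta_i(\zeta)<p_0+\eta\}.$$
Given $\delta>0$, choose an open set $O\supset\mathcal A$ with $|O\setminus\mathcal A|<\delta$. Let $\mathcal C_k$ be the set of $c$ for which $\Theta_{c,1/k}$ has a maximizer with $w\in O\setminus\mathcal A$.

We have $\Theta_{c,1/k}=\Theta_{0,1/k}-c\cdot w$. The function $w\mapsto\sup_{x,y}\Theta_{0,1/k}$ is finite and $4\lambda$-semiconvex **for every $k$**. By Lemma 6, each $\mathcal C_k$ has outer measure at most $(8\lambda)^{2d}\delta$.

Suppose $w_c\in\mathcal A$. For all large $k$, the maximizers of $\Theta_{c,1/k}$ have $w\in O$ by convergence, and $w\notin\mathcal A$ by (4.9). Hence
$$\{c:w_c\in\mathcal A\}\subset\bigcup_j\bigcap_{k\ge j}\mathcal C_k.$$
This increasing union has outer measure at most $(8\lambda)^{2d}\delta$. Since $\delta$ is arbitrary, the set on the left is null.

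We can therefore choose $c$ such that $w_c=(\xi,\zeta)$ is regular and (4.9) holds there **for every page $i$ and every rational $p_0\in[-S',S']$**.

### Step 6. Conclusion

At this point $q_U=q$ and $q_V=q'$, and (4.3), (4.4), (4.8) and (4.10) all hold.

By (4.5) with $y=0$, the function $\Psi_c(\cdot,\zeta)+Sx$ touches $U$ from above at $(\xi,0)$. Thus $a_i(\xi)\le S$. Since $X\le R^2I$ and $S\ge L(R)$, (A2)(a) gives $S\in P_i^+(\xi)$ for every $i$. Now (4.8) and (A2)(b) imply, for $\boldsymbol\alpha=(\alpha_i(\xi))_i$,
$$-L(S)\le\alpha_i(\xi)\le S,\qquad K(\hat\xi,q,X,\boldsymbol\alpha)\le-\theta'.\tag{4.11}$$

Let rational numbers $p_0<\alpha_i(\xi)$ increase to $\alpha_i(\xi)$ in (4.9). We get $\beta_i(\zeta)\ge\alpha_i(\xi)+\eta$ for every $i$. The second line of (4.8), together with the monotonicity and continuity of $K$, gives
$$K(\hat\zeta,q',Y,\boldsymbol\alpha+\eta\mathbf 1)\ge0.\tag{4.12}$$

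In case (i), the value of $K$ in (4.12) exceeds the value in (4.11) by at least $\theta$. But (A3), (4.4), (4.6), (4.7) and (4.10) make this difference less than $\theta$. This is a contradiction.

In case (ii), let $\mu\to0$ with $\lambda$ and $\eta$ fixed. We have $-\lambda I\le X\le Y+2\mu I$ and $Y\le\lambda I$. So along a subsequence $q,X,Y,\boldsymbol\alpha$ converge, and $q'-q\to0$. The limits satisfy $X\le Y$ and
$$0\le K(q,Y,\boldsymbol\alpha+\eta\mathbf 1)\le K(q,X,\boldsymbol\alpha+\eta\mathbf 1)<K(q,X,\boldsymbol\alpha)\le0.$$
This is again a contradiction. ∎

## 5. Evolution problems

### Proof of Theorem 2

**Barriers.** For $\delta>0$, there is a time-independent test function $\phi_\delta$ with bounded first and second derivatives and $|\phi_\delta-u_0|\le\delta$. To construct it, mollify $u_0(x',(x-r)^+)$ on every page with the same kernel, of radius less than $r$, where $r$ is small. Set
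$$w^\pm=\phi_\delta\pm(\delta+\delta e^{-kx}+k't),\qquad\chi_\rho=C'\big(\sqrt{\rho^2+|x'|^2+x^2}-\rho\big),\quad\rho\ge1.$$
Take $C'$ so large that $\chi_\rho$ dominates the linear growth of $u-u_0$ and $u_0-v$. Its first and second derivatives are bounded independently of $\rho$.

We can choose $k,k'\ge0$ so that $w^\pm$ and $w^\pm\pm\chi_\rho$ satisfy $\pm E_i>0$ and $\pm K>0$ pointwise. In the dynamic case, take $k=0$ and $k'$ large. In the Kirchhoff case, first take $k$ large to fix the sign of $K$, and then take $k'$ large.

For $\eta>0$, the function $u-w^+-\chi_\rho-\eta/(T-t)$ has no local maximum with $t>0$. It is nonpositive at $t=0$, and tends to $-\infty$ at spatial infinity and as $t\to T$. So it is nonpositive. Let $\eta\to0$ and $\rho\to\infty$, and argue in the same way for $v$. We obtain
$$u\le u_0+\varpi(t),\qquad v\ge u_0-\varpi(t),\qquad\varpi(t)=\inf_{\delta>0}\big(3\delta+k'(\delta)t\big),\tag{5.1}$$
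and $\varpi(0^+)=0$.

**Comparison.** Put $\tilde u=u-\eta/(T-t)$. It is a subsolution of $(E+\gamma\eta/T^2,K)$.

- In the dynamic case, $K$ gains the same margin, and Theorem 1(i) applies.
- In the Kirchhoff case with $K$ independent of $\xi$, Theorem 1(ii) applies.
- In the remaining case, also subtract $\eta'e^{-x}$. This gives $K$ the margin $\gamma\eta'$ and costs at most $C\eta'$ in each $E_i$. For $\eta'\ll\eta$, Theorem 1(i) applies.

At $t=T$, set $\tilde u=-\infty$ and extend $v$ by its lower limit. By (5.1), condition (2.2) holds and $B\le0$. Hence $\tilde u\le v$. Letting the perturbations tend to zero gives $u\le v$.

**Existence.** We use Perron's method [CIL, Section 4], as in [IM]. By (A1), a test function satisfying all the inequalities $E_i\le0$ and $K\le0$ is a subsolution. In particular, each $w^-$ is one.

Let $W$ be the supremum of all subsolutions $u$ with $u(0,\cdot)\le u_0$ and $u-u_0$ bounded above. The constant $C'=1$ works for all of them, so $|W-u_0|\le\varpi(t)$. The upper envelope $W^*$ is a subsolution, because the relaxed inequalities are closed under limits of contact points.

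Suppose the lower envelope $W_*$ is not a supersolution. Then some test function touching it from below satisfies all the relevant inequalities strictly in the subsolution direction, and so it is a subsolution nearby. Make the contact strict, raise the test function slightly, and take its maximum with $W^*$ near the contact point. This gives an admissible subsolution exceeding $W$ somewhere, which is impossible.

Comparison now gives $W^*\le W_*$. Thus $W$ is a continuous solution, and it is unique. ∎

### Verification of the examples

**Example A.** Conditions (A1), (A2)(b), (P1) and (P2) are immediate. Condition (A2)(a) follows from coercivity and
$$F_i(\operatorname{diag}(R^2I,-p^2))\ge F_i(\operatorname{diag}(R^2I,0)).$$
Inequality (2.1) implies $Z\le Z'+2\nu I$. So (A3) holds with $\omega=0$, by the Lipschitz bound for $F_i$ and the local uniform continuity of $H_i$ and $K$.

**Example B.** We first normalize the pages of the first kind. For each pair of controls, write the normal row of $\sigma$ as $\varrho e^T$, with $|e|=1$ and $c_0\le\varrho\le C$. Define the block matrix
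$$\tilde\sigma=\varrho^{-1}\big[\,\sigma e\ \ \ \sigma(I-ee^T)\,\big].$$
It is bounded and Lipschitz, and $\tilde\sigma\tilde\sigma^T=\varrho^{-2}\sigma\sigma^T$. Its normal row is the constant $(1,0,\dots,0)$. Add a zero row for time, and use
$$E_i=\sup_a\inf_b\big\{\varrho^{-2}(q_0+H)-\operatorname{tr}(\tilde\sigma\tilde\sigma^TZ)\big\}.$$
This has the same sign as the original operator, so it has the same subsolutions and supersolutions.

With $\Lambda=1$, the expression in (A2)(a) is at least $p^2-C(R^2+|p|)$ on these pages, and at least $c_0|p|-CR$ on first-order pages. In (A2)(b), we have $K\ge c_0L(R)-CR$. So (A2) holds with $L(R)=C'R$, and $\tau=1$.

Apply (2.1) to corresponding columns of $\tilde\sigma(z)$ and $\tilde\sigma(z')$, and sum. The term containing $\kappa$ vanishes. The difference of traces is therefore at most $C\lambda|z-z'|^2+C\nu$. Together with (2.3), this proves (A3). The remaining hypotheses are immediate.

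### Proof of Corollary 3

If the conclusion fails, then for small $\eta>0$ the function $u-v-\eta/(T-t)$ has a positive maximum at some $(t_0,x_0)$, with $0<t_0<T$ and $x_0\notin\mathcal V_0$. Near this point, put
$$\tilde u=u-\frac\eta{T-t}-\delta\big((t-t_0)^2+|x-x_0|^2\big).$$
For small $\delta>0$, this is a subsolution of the edge equations with margin $\eta/(2T^2)$. Also $\tilde u-v$ has a strict maximum at $(t_0,x_0)$.

If $x_0$ is inside an edge, this contradicts the classical comparison for strict subsolutions [CIL, Sections 3 and 5.C].

If $x_0$ is a vertex, the perturbation does not change the slopes there. Near $x_0$, (A2)(a) holds on each edge, by coercivity or because $\sigma_e(x_0)\ne0$. The hypotheses on $K$ give (A2)(b). Condition (A3) holds with $\omega=0$, by (2.3) and by (2.1) with $h=k=0$, $s=\sigma_e(x)$, $r=\sigma_e(y)$. Theorem 1(ii), in a small ball and with $\xi=t$, gives a contradiction. ∎

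## 6. Proof of Theorem 4

By coercivity, the minima defining $A$ and $G_i^-$ are attained, and $K_A$ is continuous.

**The flux-limited condition implies the relaxed one.** For supersolutions, this follows from $K_A\le\max\{K,\max_{I_0}G_i\}$.

For subsolutions, suppose $K_A(\mathbf p)\le0$ and $G_i(p_i)>0$ for all $i\in I_0$. Since $G_i^-(p_i)\le0$, the interval $\{G_i\le0\}$ lies to the left of $p_i$. A minimizer $\mathbf p^*$ defining $A$ has $K(\mathbf p^*)\le0$ and $G_i(p_i^*)\le0$. So $\mathbf p^*\le\mathbf p$, and $K(\mathbf p)\le0$.

**The converse for subsolutions.** Let $\varphi$ touch $u$ from above at $(\xi_0,0)$, with equal values there, and fix $\delta>0$. Let $\phi(\xi)$ be the second-order Taylor polynomial of $\varphi(\cdot,0)$, plus $\delta|\xi-\xi_0|^2$. On a small closed ball $\mathcal D$ about $\xi_0$, we have $u(\cdot,0)<\phi$ except at $\xi_0$. On branch $i$, put
$$f_i(x)=\max_{\xi\in\mathcal D}\big(u(\xi,x)-\phi(\xi)\big),\qquad a_i=\limsup_{x\downarrow0}f_i(x)/x.$$
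If $\mathcal D$ is small enough, then $a_i<p_i:=\partial_i\varphi(\xi_0,0)+\delta$.

Freeze the arguments $(\xi_0,D\phi(\xi_0),D^2\phi)$ and the slopes $p_j$, $j\in I_1$. It suffices to prove $K_A(\mathbf p)\le0$ and then let $\delta\to0$.

Any function $\phi+p_i'x+\frac12m_ix^2$ with all $p_i'>a_i$ touches $u$ from above. On the pages in $I_1$, take $m_j$ so negative that $E_j>0$. We obtain
$$\min\Big\{K(\mathbf p'),\min_{i\in I_0}G_i(p_i')\Big\}\le0\quad\text{whenever }p_i'>a_i\text{ for all }i\in I_0.\tag{6.1}$$
Each $a_i$ with $i\in I_0$ is finite. Otherwise, fix the other slopes in $I_0$ large and send $p_i'\to-\infty$. Coercivity and (A2)(b) then contradict (6.1).

We next show that $G_i(a_i)\le0$. Choose $x_k\downarrow0$ with $f_i(x_k)/x_k\to a_i$. For $\epsilon>0$, maximize
$$f_i(x)-a_ix-\frac\epsilon{x_k}(x-x_k)^2\quad\text{on }[0,2x_k].$$
The value at $x_k$ is $o(x_k)$, and the values at the endpoints are at most $-\epsilon x_k+o(x_k)$. So for large $k$ there is an interior maximizer $y_k$, and $f_i(y_k)\to0$. By semicontinuity and the strict contact on the spine, the corresponding maximizers $\xi_k\in\mathcal D$ tend to $\xi_0$.

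At $(\xi_k,y_k)$ we therefore have a test function whose normal slope is within $2\epsilon$ of $a_i$ and whose Hessian is $\operatorname{diag}(D^2\phi,2\epsilon/x_k)$. Since $y_k\cdot2\epsilon/x_k\le4\epsilon$, we can let $k\to\infty$ and then $\epsilon\to0$, using (2.4). This gives $G_i(a_i)\le0$, and hence $G_i^-(p_i)\le0$.

Finally, let $p_i^*=\max\{p:G_i(p)\le0\}\ge a_i$. Letting $p_i'\downarrow p_i^*$ in (6.1) gives $K(\mathbf p^*)\le0$. Thus $A\le0$, and $K_A(\mathbf p)\le0$.

**The converse for supersolutions.** Reverse the signs in this construction. We obtain lower critical slopes $b_i>p_i$. For $i\in I_0$, either $b_i=+\infty$ or $G_i(b_i)\ge0$.

Suppose $K_A(\mathbf p)<0$, and let $\mathbf p^*$ be a minimizer defining $A$. The interval $\{G_i<0\}$ contains $p_i^*$ and a point at most $p_i$, but it does not contain $b_i$. Hence $p_i^*<b_i$.

Take the slopes $p_i^*$ on $I_0$. On $I_1$, keep the slopes $p_j$ and take the normal second derivatives large. The resulting test function touches from below and makes $K$ and every $E_i$ negative. This contradicts the relaxed condition. ∎

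## 7. Scope of the hypotheses

Neither half of (A2) can be dropped from Theorem 2. Both examples have $n=0$.

- **Without (a).** Take $u_t=0$ on page 1, $u_t=1$ on page 2, and $K=-p_1-p_2$. Consider the function equal to $0$ on page 1 and to $t$ inside page 2. Its upper envelope is a subsolution and its lower envelope is a supersolution. Both vanish initially, but on the spine they equal $t$ and $0$.
- **Without (b)**, adapting a counterexample in [IM]. Take $N=1$, the equation $u_t+|u_x|=0$, and $K=u_t$. The function $v=-x-t$ is a supersolution. Changing its value to $0$ on $x=0$ gives a larger subsolution with the same initial datum.

Condition (A3) is a real restriction. In general it fails for a normal diffusion coefficient that both degenerates and depends on the tangential variables. Dependence on the unknown $u$ itself is not treated. Theorem 1 therefore does not contain every variable-coefficient result cited in Section 1.
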